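\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\OPT{\textup{OPT}}
\def\LP{\textup{LP}}
\def\opt{\textup{opt}}
\def\lp{\textup{lp}}
\def\val{\textup{val}}
\def\eps{\epsilon}

\begin{document}

\title{The Approximability of the Minimum Size\\ $k$-Arc Connected Subgraph Problem in Simple Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum size $k$-arc connected subgraph problem asks for the fewest arcs of a directed graph that keep it $k$-arc connected. Laekhanukit, Oveis Gharan and Singh~\cite{LOS12} approximated it within $1+1/k$ by rounding the cut relaxation, and they asked whether this relaxation has integrality gap $1+\Omega(1/k)$. Hardness of that order is known for multigraphs~\cite{GGTW09}.

We show that $1+\Theta(1/k)$ is both the approximation threshold and the integrality gap in simple digraphs, and even in digraphs with no parallel arcs and no $2$-cycles. For every $k\geq 2$, the problem on such digraphs is NP-hard to approximate within $1+1/(129k)$, and its integrality gap exceeds $1+1/(8k)$.

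Both bounds come from one reduction. It uses only one long path and single-vertex degree constraints, since cuts around small sets of two or more vertices impose no further restriction in a simple digraph.
\end{abstract}

\section{Introduction}

A directed graph is {\em $k$-arc connected} if it remains strongly connected after the deletion of any $k-1$ arcs. An instance of the {\em minimum size $k$-arc connected spanning subgraph} (min-size $k$-ACSS) problem is a $k$-arc connected digraph $G$, and the task is to keep as few of its arcs as possible while preserving this property. In the {\em min-cost} version the arcs have arbitrary nonnegative costs.

The min-cost problem is approximable within $2$~\cite{FJ81}. With unit costs the ratio tends to $1$ as $k$ grows, and the rate of convergence has been the subject of a line of work. Cheriyan and Thurimella~\cite{CT00} obtained $1+4/\sqrt{k}$ for simple digraphs. Gabow, Goemans, Tardos and Williamson~\cite{GGTW09} obtained $1+2/k$ by LP rounding, and Laekhanukit, Oveis Gharan and Singh~\cite{LOS12} obtained $1+1/k$ by sampling two $k$-arborescences from an extreme point. Recently, Hajiaghayi and Yun~\cite{HY26} sharpened the sparsity bound for extreme points and thereby improved the guarantee of the same algorithm to $1+3/(4k)$. The last three guarantees hold relative to the LP value.

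Less is known about lower bounds. For $k=1$, where parallel arcs are irrelevant, the problem is APX-hard and its integrality gap is at least $4/3$; see Berman, DasGupta and Karpinski~\cite{BDK09}. For general $k$, Gabow et al.~\cite{GGTW09} proved that ratio $1+c/k$ is NP-hard on {\em multigraphs}, for an absolute constant $c>0$. If P${}\neq{}$NP, their theorem also forces an integrality gap of this order on multigraphs. We know of no bound of this order for simple digraphs.

There is a reason to suspect that simple digraphs are easier. Suppose that every vertex of a simple digraph has out-degree at least $k$. Then a set of $j$ vertices with $2\leq j\leq k-1$ has at least $j(k-j+1)\geq 2k-2$ leaving arcs. Hence, for large $k$, no constant-size gadget other than a single vertex can define a binding cut, and there are at most $n/k$ disjoint binding sets with more than one vertex. This suggests that a degree-constrained subgraph could be completed with $o(n)$ further arcs, which would give ratio $1+o(1/k)$.

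\subsection{Our Results}

We show that no such improvement exists. Call a digraph {\em oriented} if it has no loops, no parallel arcs and no $2$-cycles.

\begin{theorem}\label{thm:hard}
For every $k\geq 2$, it is NP-hard to approximate the min-size $k$-ACSS problem on oriented graphs within a factor of $1+\frac{1}{129k}$.
\end{theorem}

Together with the algorithms above, Theorem~\ref{thm:hard} determines the approximability of the problem on simple digraphs up to the constant in front of $1/k$. Our reduction takes time polynomial in $k$.

The next theorem answers the question that closes~\cite{LOS12}, unconditionally and without parallel arcs.

\begin{theorem}\label{thm:gap}
For every $k\geq 2$ and $\eps>0$, there is an oriented graph on which the cut relaxation of the min-size $k$-ACSS problem has integrality gap at least $\frac{8k}{8k-1}-\eps$. In particular, the gap exceeds $1+\frac{1}{8k}$.
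\end{theorem}

Thus the integrality gap on simple digraphs lies between $1+1/(8k)$ and $1+3/(4k)$.

The counting argument above bounds the number of {\em disjoint} binding sets, but it says nothing about {\em nested} ones. In a digraph, the number of arcs that leave a set can be small while the number that enter it is huge. We send almost all arcs backwards along a linear order, so that they supply degree without helping any forward cut. What remains is to choose one forward path, and to complete the degrees of the vertices that it misses. Each of these two tasks is easy by itself, but their combination is hard.

The choice between two parallel paths is a standard way to encode a Boolean variable; see, e.g.,~\cite{EIS76}. The source of our hardness is H{\aa}stad's theorem on linear equations~\cite{Hastad01}. The contribution here is the combination of a path with degree demands, and its realization in an oriented graph with only $O(k)$ extra arcs per vertex.

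Our results are lower bounds for unit costs. We do not improve any algorithm, and we do not settle whether the min-cost problem has an approximation ratio below $2$ for $k\geq 2$. For $k=1$, such a ratio was obtained in~\cite{HY26}.

\subsection{Notations}

For a set $U$ of vertices of a digraph $G=(V,A)$, we write $\delta^+(U)$ and $\delta^-(U)$ for the sets of arcs that leave and enter $U$. For a vector $x$ on the arcs and $F\subseteq A$, let $x(F):=\sum_{a\in F}x_a$. The cut relaxation is
\[
\begin{array}{llll}
\mbox{(LP-ACSS)}\qquad & \mbox{minimize} & x(A) \\[2pt]
& \mbox{subject to} & x(\delta^+(U))\geq k & \quad\forall\, \emptyset\neq U\subsetneq V,\\[2pt]
& & 0\leq x_a\leq 1 & \quad\forall\, a\in A.
\end{array}
\]
Its integral solutions are the $k$-arc connected spanning subgraphs. We denote its optimum by $\LP(G)$, and its integral optimum by $\OPT(G)$.

\section{A Reduction to Min-Size $k$-ACSS}\label{sec:reduction}

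In this section, we introduce an auxiliary problem that does not involve $k$, and we embed it in the min-size $k$-ACSS problem. The embedding preserves the difference between integral and fractional optima, up to a lower-order term.

An instance $I=(H,s,t,D^+,D^-)$ of the {\em path with demands} problem consists of an oriented graph $H$, two distinct vertices $s,t$, and vertex sets $D^+\not\ni t$ and $D^-\not\ni s$ of the same size. We write $N:=|V(H)|$ and $d:=|D^+|=|D^-|$. A {\em solution} is a set of arcs that contains an $s$-$t$ path, an arc leaving each vertex of $D^+$, and an arc entering each vertex of $D^-$. A {\em fractional solution} is a vector $y\in[0,1]^{A(H)}$ such that
\begin{eqnarray*}
y(\delta^+(U))&\geq& 1\qquad \mbox{whenever } s\in U,\ t\notin U,\\
y(\delta^+(v))&\geq& 1\qquad \mbox{for } v\in D^+,\\
y(\delta^-(v))&\geq& 1\qquad \mbox{for } v\in D^-.
\end{eqnarray*}
Let $\opt(I)$ be the minimum size of a solution, and let $\lp(I)$ be the minimum of $y(A(H))$ over fractional solutions. All our instances have a solution.

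\subsection{Construction}

Let $k\geq 2$ and $r\geq 1$. Assume that $k$ divides $d$ and that $N\geq 2k$. Then $z:=N-d/k$ is an integer, and $z\geq N/2\geq k$.

The vertices of the graph $G=G(I,k,r)$ are partitioned into {\em layers}, which we order as
\[
L,\ Z_0,\ H_1,\ Z_1,\ H_2,\ \ldots,\ H_r,\ Z_r,\ R.
\]
Each $H_i$ is a copy of $H$, with its arcs, and $s_i,t_i$ are its copies of $s,t$. Each $Z_i$ consists of $z$ vertices, and each of $L$ and $R$ consists of $2k+1$ vertices. Besides the arcs inside the copies, $G$ has two kinds of arcs.

\medskip\noindent{\bf Mandatory arcs.} These arcs go from a layer to the preceding layer.
\begin{itemize}
\item For $1\leq i\leq r$, a vertex of $H_i$ sends $k-1$ arcs to $Z_{i-1}$ if it is a copy of a vertex in $D^+$, and $k$ arcs otherwise. This gives $kN-d=kz$ arcs. We list them with the arcs of each tail consecutive, and assign their heads by running cyclically through $Z_{i-1}$. Every vertex of $Z_{i-1}$ receives exactly $k$ arcs. No two of the arcs are parallel, because $k\leq z$.
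\item In the same way, for $1\leq i\leq r$, a vertex of $H_i$ receives $k-1$ arcs from $Z_i$ if it is a copy of a vertex in $D^-$, and $k$ arcs otherwise. Every vertex of $Z_i$ sends exactly $k$ arcs.
\item Every vertex of $Z_0$ sends arcs to $k$ distinct vertices of $L$, and every vertex of $Z_r$ receives arcs from $k$ distinct vertices of $R$.
\end{itemize}

\noindent{\bf Frame arcs.}
\begin{itemize}
\item On each of $L$ and $R$, we place a tournament in which all in-degrees and out-degrees are $k$.
\item We add a matching of $k-1$ {\em bypass} arcs from $L$ to $R$.
\item We fix $t_0\in L$ and $s_{r+1}\in R$, and add the {\em connector} $(t_i,s_{i+1})$ for $0\leq i\leq r$.
\end{itemize}

The graph $G$ is oriented: mandatory arcs join consecutive layers and point backwards, whereas bypass arcs and connectors join non-consecutive layers and point forwards. The two tournaments are $k$-arc connected. Indeed, at least $2k$ arcs cross each of their cuts, and equally many cross in each direction.

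Every vertex of $Z_0\cup\cdots\cup Z_r$ has exactly $k$ entering and $k$ leaving arcs in $G$, and every mandatory arc has exactly one end in this set. The numbers of mandatory arcs and of frame arcs are therefore
\begin{equation}\label{eq:counts}
M:=2(r+1)(kN-d)\qquad\mbox{and}\qquad B:=4k^2+3k+r.
\end{equation}

\subsection{Relating the Two Problems}

\begin{theorem}\label{thm:reduction}
The graph $G=G(I,k,r)$ is $k$-arc connected, and
\begin{eqnarray*}
M+r\cdot\opt(I)\ \leq\ \OPT(G)&\leq& M+r\cdot\opt(I)+B,\\
\LP(G)&\leq& M+r\cdot\lp(I)+B.
\end{eqnarray*}
\end{theorem}

We start with the upper bounds.

\begin{lemma}\label{lem:up}
Let $y$ be a fractional solution of $I$. Let $x$ equal $y$ on each copy $H_i$, and $1$ on all mandatory and frame arcs. Then $x$ is feasible for \textup{(LP-ACSS)}.
\end{lemma}
\begin{proof}
Let $U$ be a nonempty proper subset of $V(G)$. If $U$ splits $L$ or $R$, then at least $k$ tournament arcs leave $U$. So assume that it splits neither. One of the following cases applies.

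\begin{description}
\item[Case 1:] $U\cap L=\emptyset$.\\
Consider the first layer that meets $U$. All mandatory arcs with their tail in this layer and in $U$ leave $U$. If the layer is some $Z_i$, there are at least $k$ such arcs. If it is $R$, then $U=R$, and there are $kz\geq k$ of them.

Suppose that the layer is $H_i$. If $U$ contains two vertices of $H_i$, there are at least $2(k-1)\geq k$ such arcs. Otherwise $U\cap V(H_i)=\{v\}$. If $v$ is not a copy of a vertex in $D^+$, it has $k$ mandatory leaving arcs. If it is, it has $k-1$ of them, and its leaving arcs inside $H_i$ also leave $U$ and have total value at least $1$.

\item[Case 2:] $R\subseteq U$.\\
The set $W:=V(G)\setminus U$ is disjoint from $R$, and $\delta^+(U)=\delta^-(W)$. We apply the argument of Case~1 to the last layer that meets $W$, with entering arcs in place of leaving arcs, $D^-$ in place of $D^+$, and $L$ in place of $R$.

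\item[Case 3:] $L\subseteq U$ and $R\cap U=\emptyset$.\\
The $k-1$ bypass arcs leave $U$. The sequence $t_0,s_1,t_1,\ldots,s_r,t_r,s_{r+1}$ starts in $U$ and ends outside it. Hence either a connector leaves $U$, or $s_i\in U$ and $t_i\notin U$ for some $1\leq i\leq r$. In the latter case, the arcs of $H_i$ that leave $U$ have total value at least $1$.
\end{description}
In each case, $x(\delta^+(U))\geq k$.
\end{proof}

Next, we recover a solution of $I$ from each copy.

\begin{lemma}\label{lem:down}
Let $G'$ be a $k$-arc connected spanning subgraph of $G$. Then $G'$ contains all mandatory arcs, and for each $i$ its arcs inside $H_i$ form a solution of $I$.
\end{lemma}
\begin{proof}
The vertices of $Z_0\cup\cdots\cup Z_r$ need all their arcs, so $G'$ contains every mandatory arc.

A copy in $H_i$ of a vertex in $D^+$ is not $t_i$. Apart from arcs inside $H_i$, it therefore has only $k-1$ leaving arcs in $G$. So $G'$ contains an arc of $H_i$ that leaves it. The argument for $D^-$ is the same.

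After we delete the $k-1$ bypass arcs, $G'$ still contains a path $Q$ from $L$ to $R$. The only arcs of $Q$ that move to a later layer are connectors. Hence the first arc of $Q$ with its head in a layer after $H_i$ is $(t_i,s_{i+1})$. Before using this arc, $Q$ visits no layer after $H_i$, so it can enter $H_i$ only through $(t_{i-1},s_i)$. The part of $Q$ between its last entry into $H_i$ before this arc and the arc itself is an $s_i$-$t_i$ path inside $H_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Apply Lemma~\ref{lem:up} to an optimal solution and to an optimal fractional solution of $I$. This shows that $G$ is $k$-arc connected and gives the two upper bounds. Lemma~\ref{lem:down} gives the lower bound.
\end{proof}

\subsection{Instances Made of Lanes}\label{sec:lanes}

Both of our applications use instances of the following form. The graph $H$ is the union of internally disjoint directed paths, called {\em lanes}, and of {\em back arcs}. Every inner vertex of a lane is an end of exactly one back arc, and back arcs have no other ends. The set $D^+$ consists of the tails of the back arcs, and $D^-$ consists of their heads. On each lane, all vertices of $D^-$ come before all vertices of $D^+$.

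The {\em triple} $T(e)$ of a back arc $e=(b,a)$ consists of $e$, the lane arc that leaves $b$, and the lane arc that enters $a$. No lane arc goes from $D^+$ to $D^-$, so distinct triples are disjoint. Each lane has exactly one arc that lies in no triple. It follows the last vertex of $D^-$ on the lane, or is the first arc of the lane if there is no such vertex.

We say that an arc set {\em touches} $e$ if it contains a lane arc of $T(e)$.

\begin{lemma}\label{lem:triple}
Let $J$ be a solution and $e$ a back arc. Then $|J\cap T(e)|\geq 1$. If $J$ touches $e$, then $|J\cap T(e)|\geq 2$.
\end{lemma}
\begin{proof}
Let $e=(b,a)$. All arcs that leave $b$ or enter $a$ belong to $T(e)$. Hence $J$ contains $e$ or contains both lane arcs of $T(e)$. Both claims follow.
\end{proof}

\section{Hardness of Approximation}

In this section, we prove Theorem~\ref{thm:hard}. We reduce from systems of equations of the form $X_i+X_j=\beta$ over $\mathbb{Z}_2$, where $i\neq j$ and equations may be repeated. For such a system $\mathcal{E}$, let $\val(\mathcal{E})$ be the largest number of equations that can be satisfied simultaneously. We use the following result, which combines H{\aa}stad's theorem on equations in three variables with a gadget reduction.

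\begin{theorem}[H{\aa}stad~\cite{Hastad01}; see also~\cite{TSSW00}]\label{thm:hastad}
For every $\eta>0$, given a system $\mathcal{E}$ of $m$ equations, it is NP-hard to distinguish $\val(\mathcal{E})\geq(3/4-\eta)m$ from $\val(\mathcal{E})\leq(11/16+\eta)m$.
\end{theorem}

Let the variables be $X_1,\ldots,X_p$, and let $X_i$ occur in $m_i\geq 1$ equations. We define an instance $I(\mathcal{E})$ of the form described in Section~\ref{sec:lanes}.

Take vertices $u_0,\ldots,u_p$, and let $s=u_0$ and $t=u_p$. For each $i$, there are two lanes $P_i^0,P_i^1$ from $u_{i-1}$ to $u_i$. An equation on $X_i$ and $X_j$, with $i<j$, has two satisfying assignments. For each of them, say $X_i=\sigma$ and $X_j=\tau$, we create a back arc from a new inner vertex of $P_j^\tau$ to a new inner vertex of $P_i^\sigma$. On each lane, we put the heads of back arcs before the tails, in an otherwise arbitrary order.

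Each of $P_i^0$ and $P_i^1$ has exactly $m_i$ inner vertices. The graph is oriented, and
\[
N=4m+p+1,\qquad d=2m.
\]

\begin{lemma}\label{lem:lin}
$\opt(I(\mathcal{E}))=4m+p-\val(\mathcal{E})$.
\end{lemma}
\begin{proof}
An assignment selects one lane for each variable. If it satisfies an equation, then one back arc of that equation has both ends on selected lanes and the other has neither. If it violates the equation, then each of the two back arcs has exactly one end on a selected lane.

For the upper bound, take an optimal assignment. Its lanes form an $s$-$t$ path with $\sum_i(m_i+1)=2m+p$ arcs. Add the $2m-\val(\mathcal{E})$ back arcs that do not have both ends on this path. The result is a solution of size $4m+p-\val(\mathcal{E})$.

For the lower bound, let $J$ be a solution and let $Q\subseteq J$ be an $s$-$t$ path. Back arcs lead only to lanes of smaller index. Hence $Q$ visits every $u_i$, and it reaches no inner vertex of a lane of index greater than $i$ before it visits $u_i$. Up to that point, it uses no back arc whose head is on $P_i^0$ or $P_i^1$. Tracing $Q$ backwards from $u_i$, we see that it contains one of these two lanes entirely.

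The lanes obtained in this way define an assignment. Suppose that it satisfies $\ell$ equations. Then $J$ touches at least $\ell+2(m-\ell)$ back arcs. It also contains $p$ lane arcs that lie in no triple. By Lemma~\ref{lem:triple},
\[
|J|\geq p+2m+\ell+2(m-\ell)=4m+p-\ell\geq 4m+p-\val(\mathcal{E}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\eta:=10^{-4}$. By repeating all equations equally often, we may assume that $k$ divides $m$ and that $m\geq 14k^2(p+1)/\eta$. In particular, $k$ divides $d$, and $2k\leq N\leq 5m$. Let $r:=20k/\eta$ and $G:=G(I(\mathcal{E}),k,r)$. This graph can be built in time polynomial in $k$ and in the size of the original system.

We have $2(kN-d)=8km-4m+2k(p+1)$. Therefore Theorem~\ref{thm:reduction}, Lemma~\ref{lem:lin} and \eqref{eq:counts} give
\[
\frac{\OPT(G)}{r}=8km-\val(\mathcal{E})+\Delta,
\]
where
\[
0\ \leq\ \Delta\ \leq\ 2k(p+1)+p+\frac{2kN}{r}+\frac{B}{r}\ \leq\ 7k^2(p+1)+\frac{10km}{r}\ \leq\ \eta m.
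\]
Here we used $B/r\leq 4k^2+3k+1$ and $k\geq 2$.

In the first case of Theorem~\ref{thm:hastad}, we get $\OPT(G)\leq(8k-3/4+2\eta)rm$. In the second case, we get $\OPT(G)\geq(8k-11/16-\eta)rm$. The ratio of these two bounds is
\[
1+\frac{1/16-3\eta}{8k-3/4+2\eta}\ >\ 1+\frac{0.0622}{8k}\ >\ 1+\frac{1}{129k}.
\]
An algorithm with ratio $1+1/(129k)$ would therefore distinguish the two cases.
\end{proof}

\section{A Lower Bound on the Integrality Gap}

In this section, we prove Theorem~\ref{thm:gap}. We use a single pair of lanes, with every back arc going from one lane to the other. An integral solution then touches almost every back arc, whichever route it takes from $s$ to $t$.

\subsection{Construction}

Let $m$ be a positive multiple of $k$. For $\sigma\in\{0,1\}$, the instance $I_m$ has the lane
\[
P^\sigma:\qquad s,\ a_1^\sigma,\ \ldots,\ a_m^\sigma,\ b_1^\sigma,\ \ldots,\ b_m^\sigma,\ t
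\]
and the back arcs
\[
e_j^\sigma:=(b_j^\sigma,\,a_j^{1-\sigma}),\qquad 1\leq j\leq m.
\]
The set $D^+$ consists of the vertices $b_j^\sigma$, and $D^-$ consists of the vertices $a_j^\sigma$. The graph is oriented and has the form described in Section~\ref{sec:lanes}. We have $N=4m+2\geq 2k$ and $d=2m$, so the reduction of Section~\ref{sec:reduction} applies.

\subsection{Bounding the Two Optima}

\begin{lemma}\label{lem:frac}
$\lp(I_m)\leq 3m+1$.
\end{lemma}
\begin{proof}
Give every arc the value $1/2$. There are two arc-disjoint $s$-$t$ paths, every vertex of $D^+$ has two leaving arcs, and every vertex of $D^-$ has two entering arcs. So this vector is a fractional solution. The number of arcs is $2(2m+1)+2m=6m+2$.
\end{proof}

\begin{lemma}\label{lem:int}
$\opt(I_m)\geq 4m-1$.
\end{lemma}
\begin{proof}
Let $J$ be a solution, and let $Q\subseteq J$ be an $s$-$t$ path. By Lemma~\ref{lem:triple}, it is enough to show that $Q$ touches all but at most one of the $2m$ back arcs.

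Suppose that $Q$ starts along $P^\sigma$. Each vertex of $D^-$ has only one leaving arc, so $Q$ begins with $s,a_1^\sigma,\ldots,a_m^\sigma,b_1^\sigma$. It therefore touches $e_i^{1-\sigma}$ for every $i$. It remains to consider the arcs $e_i^\sigma$.

\begin{description}
\item[Case 1:] $Q=P^\sigma$.\\
Then $Q$ contains the lane arc that leaves $b_i^\sigma$ for every $i$, so it touches every $e_i^\sigma$.

\item[Case 2:] The first back arc on $Q$ is $e_j^\sigma$.\\
Before this arc, $Q$ uses the lane arc that leaves $b_i^\sigma$ for every $i<j$. After it, $Q$ must continue through $a_j^{1-\sigma},\ldots,a_m^{1-\sigma}$, so it uses the lane arc that enters $a_i^{1-\sigma}$ for every $i>j$. Hence $Q$ touches $e_i^\sigma$ for all $i\neq j$.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $G:=G(I_m,k,r)$. By Theorem~\ref{thm:reduction} and Lemmas~\ref{lem:frac} and~\ref{lem:int},
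\[
\frac{\OPT(G)}{\LP(G)}\ \geq\ \frac{M+r(4m-1)}{M+r(3m+1)+B}.
\]
By \eqref{eq:counts}, as $r\to\infty$ we have $M/r\to 8km-4m+4k$ and $B/r\to 1$. The right-hand side therefore tends to
\[
\frac{8km+4k-1}{(8k-1)m+4k+2}.
\]
As $m\to\infty$, this tends to $8k/(8k-1)$, which is larger than $1+1/(8k)$.
\end{proof}

\section{Conclusion}

We showed that the min-size $k$-ACSS problem has approximation threshold and integrality gap $1+\Theta(1/k)$ on simple digraphs, and even on oriented graphs. Unless P${}={}$NP, the algorithm of~\cite{LOS12} therefore has the best possible dependence on $k$, also when the input has no parallel arcs.

The leading constants remain open. For the integrality gap, the constant lies between $1/8$ and $3/4$. For the approximation threshold, it lies between $1/129$ and $3/4$. It also remains open whether the min-cost problem can be approximated within a factor below $2$ for any $k\geq 2$.

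\end{document}
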